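\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bim}{\operatorname{Bim}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\ad}{\operatorname{a}}
\newcommand{\rb}{\operatorname{b}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OOO}{\mathscr{O}}
\def\ge{\geqslant}
\def\le{\leqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

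\title[Birational selfmaps and non-K\"ahler manifolds]{Birational selfmaps and non-K\"ahler manifolds with large finite groups of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every cohomologically hyperbolic birational selfmap of a projective variety is the return map of a holomorphic $\CC^*$-action on a compact complex manifold of one more dimension. This manifold has no non-constant meromorphic functions, its group of bimeromorphic selfmaps is a finite extension of $\CC^*$, and it determines the selfmap up to conjugacy and inversion. For surfaces, we find exactly which birational selfmaps are such return maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Finite subgroups of transformation groups are usually studied by means of two properties.

\begin{definition}[cf.~\cite{Popov2011}]
A group $\Gamma$ has \emph{bounded finite subgroups} if the orders of its finite subgroups are bounded. It is \emph{Jordan} if its finite subgroups have normal abelian subgroups of bounded index.
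\end{definition}

The automorphism group of a compact complex manifold $X$ is Jordan if $X$ is a surface~\cite{PS-surfaces}, if $X$ is K\"ahler~\cite{Kim}, or if $X$ is bimeromorphic to a K\"ahler manifold~\cite{MPZ}. Whether this holds for every $X$ is an open question. The group $\Bim(X)$ of bimeromorphic selfmaps is Jordan if $X$ is a non-uniruled projective variety~\cite{PS-Bir} or a non-uniruled K\"ahler threefold~\cite{PS-threefolds}, \cite{Golota}.

Such questions concern only manifolds that have arbitrarily large finite groups of symmetries. In the non-uniruled K\"ahler case these manifolds are very special. For instance, if $X$ is a non-uniruled projective manifold with trivial Albanese variety, then $\Bim(X)$ has bounded finite subgroups, see \cite[Theorem~1.8]{PS-Bir}. Another result of this kind, used in~\cite{PS-threefolds}, is the following.

\begin{theorem}[{\cite[Theorem~1.5]{PS-BFS}}]\label{theorem:BFS}
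The automorphisms of a compact K\"ahler manifold of non-negative Kodaira dimension that fix a given point form a group with bounded finite subgroups.
\end{theorem}

We show that without the K\"ahler assumption the class of manifolds with unbounded finite subgroups is very large. Starting from dimension three, their bimeromorphic classification is at least as hard as the classification of hyperbolic birational maps up to conjugacy. The link is a compact holomorphic version of the mapping torus. For a line bundle $L$, denote by $L^\times$ the complement of the zero section in its total space.

\begin{definition}\label{definition:suspension}
Let $f$ be a birational selfmap of a projective variety. A \emph{suspension} of $f$ is a compact complex manifold $X=\tilde X/\langle F\rangle$. Here $\tilde X\to X$ is an infinite cyclic covering, and $\tilde X$ carries a holomorphic action of $\CC^*$ that commutes with $F$ and has the following properties.
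\begin{itemize}
\item[(a)] There is an invariant dense Zariski open subset $U\subset\tilde X$ equivariantly isomorphic to $L^\times$, where $L$ is a line bundle on a smooth projective model $B$ of the variety.
\item[(b)] For a general point $b\in B$, the map $F$ sends the orbit over $b$ to the orbit over $f(b)$.
\item[(c)] For some Hermitian metric on $L$, the unit circle bundle $\Sigma\subset U$ projects injectively to $X$.
\end{itemize}
\end{definition}

Thus $\Sigma$ is a compact real hypersurface in $X$ transversal to the flow of $\RR_{>0}\subset\CC^*$, and for a suitable direction of time the first return map induces $f$ on $B=\Sigma/S^1$. An automorphism $f$ of $B$ has an obvious suspension, namely, the quotient of $B\times\CC^*$ by the map $(b,w)\mapsto(f(b),2w)$. The interesting case is when $f$ is not biregular on any projective model.

Recall that $f$ is \emph{cohomologically hyperbolic} if one of its dynamical degrees is strictly larger than all the others, see Section~\ref{section:prelim}. On a surface this means that the degrees of the iterates of $f$ grow exponentially, as they do for a very general quadratic Cremona transformation. Denote by $\ad(X)$ the algebraic dimension of $X$, and by $\rb_1(X)$ its first Betti number. Our main result is as follows.

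\begin{theorem}\label{theorem:main}
To every cohomologically hyperbolic birational selfmap $f$ of a projective variety of dimension $n$ one can assign a suspension $X_f$, of dimension $n+1$, so that the following assertions hold.
\begin{itemize}
\item[(i)] One has $\ad(X_f)=0$ and $\rb_1(X_f)=1$, and $\CC^*$ has fixed points on $X_f$.
\item[(ii)] The group $\CC^*$ is a normal subgroup of finite index in $\Bim(X_f)$. In particular, $\Bim(X_f)$ is Jordan and has unbounded finite subgroups.
\item[(iii)] If $X_f$ is bimeromorphic to $X_{f'}$, then $f'$ is birationally conjugate to $f$ or to $f^{-1}$.
\end{itemize}
\end{theorem}

For surfaces we solve the existence problem completely. A birational selfmap of a surface is a \emph{Jonqui\`eres twist} if it preserves a pencil of rational curves and the degrees of its iterates are unbounded.

\begin{theorem}\label{theorem:surfaces}
A birational selfmap of a projective surface has a suspension if and only if it is not a Jonqui\`eres twist.
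\end{theorem}

A special case of the construction shows that Theorem~\ref{theorem:BFS} fails for non-K\"ahler manifolds.

\begin{corollary}\label{corollary:CY}
In every dimension at least three there is a compact complex manifold with trivial canonical bundle and trivial Albanese variety, containing no divisors, on which $\CC^*$ acts faithfully with a fixed point.
\end{corollary}

We do not answer the question on the Jordan property for arbitrary compact complex manifolds, and by Theorem~\ref{theorem:main}(ii) the manifolds $X_f$ are not counterexamples. They do show that a proof would have to handle large finite groups in situations where both the algebraic reduction and the Albanese map are constant.

The paper is organized as follows. Section~\ref{section:prelim} contains notation and auxiliary facts. In Section~\ref{section:divisors} we use hyperbolicity to find a divisor $L$ such that $L-f^*L$ is big. In Section~\ref{section:cobordisms} we construct suspensions by gluing birational cobordisms, and obtain a criterion for their existence. In Section~\ref{section:surfaces} we prove Theorem~\ref{theorem:surfaces}. In Section~\ref{section:fields} we compute meromorphic functions and vector fields on a general suspension. In Section~\ref{section:proof} we prove Theorem~\ref{theorem:main} and Corollary~\ref{corollary:CY}.

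The construction combines several known ideas. Cobordisms with a $\CC^*$-action were introduced by Morelli~\cite{Morelli} and W{\l}odarczyk~\cite{Wlodarczyk} to factor birational maps. The two ends of a cobordism were glued by Kato~\cite{Kato} in the case of a blown up ball, and by McDuff~\cite{McDuff} in the case of symplectic circle actions. Kato's method was applied to germs at infinity of polynomial automorphisms in~\cite{DO} and~\cite{OR}. The closest precursors are the recent descriptions of complex structures on the six-sphere, see \cite[Remark~8.5]{Engel}, \cite{Viaclovsky}, and~\cite{LR}. There one divides $L^\times$ by a degenerating lift of a fiberwise translation of an elliptic surface, and obtains a fibration in complex tori. Divisors similar to those of Section~\ref{section:divisors} occur in the theory of heights~\cite{Silverman}, \cite{Kawaguchi}, and our estimates of intersection numbers use the method of~\cite{Dang} and~\cite{Xie}.

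\section{Preliminaries}\label{section:prelim}

In this section we fix the notation and prove two auxiliary lemmas. All manifolds are connected. A Zariski open subset of a complex manifold is the complement of a closed analytic subset. We use additive notation for both divisors and line bundles.

A \emph{model} of a projective variety is a smooth projective variety birational to it. We identify a divisor on a model with its pull-backs to all higher models. With this convention, a birational selfmap $f$ acts on divisors by an invertible operator $f^*$. It preserves intersection numbers, as well as the properties of being nef, big, or base point free.

Let $n$ be the dimension of the variety. Fix a very ample divisor $H$ on one of its models, and set
\[
H_k=(f^k)^*H,\qquad d_j(k)=H_k^{\,j}\cdot H_0^{\,n-j}\qquad (k\in\ZZ,\ 0\le j\le n).
\]
The limits $\lambda_j(f)=\lim_{k\to+\infty}d_j(k)^{1/k}$ exist and do not depend on $H$, see~\cite{DS}. They are called the \emph{dynamical degrees} of $f$. Since $\lambda_0(f)=\lambda_n(f)=1$, cohomologically hyperbolic birational selfmaps of varieties of positive dimension exist only for $n\ge2$. We assume that $n\ge 2$ throughout.

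\begin{lemma}\label{lemma:no-invariants}
Let $f$ be a cohomologically hyperbolic birational selfmap of a smooth projective variety $B$. Then every $f$-invariant rational function is constant, and $f^*$ has no non-zero fixed vectors in $H^1(B,\QQ)$.
\end{lemma}

\begin{proof}
Suppose that $\pi\colon B\dashrightarrow Y$ is a dominant map with $\pi\circ f=g\circ\pi$. By \cite[Theorem~1.1]{DN} there are relative dynamical degrees $\lambda_i(f|\pi)$, $0\le i\le n-\dim Y$, such that
\[
\lambda_k(f)=\max_{i+j=k}\lambda_i(f|\pi)\,\lambda_j(g).
\]
If $\dim Y>0$ and all $\lambda_j(g)$ equal $1$, then the largest of the numbers $\lambda_k(f)$ occurs at least twice. So this is impossible.

A non-constant invariant function would give such a map $\pi$ to $\PP^1$. A non-zero fixed vector in $H^1(B,\QQ)$ would give a non-trivial quotient of $\Alb(B)$ on which $f$ acts by a translation. In that case one could take for $Y$ the image of $B$ in this quotient.
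\end{proof}

We will use the following theorem of Siu.

\begin{theorem}[{see \cite[Theorem~2.2.15]{Lazarsfeld}}]\label{theorem:Siu}
Let $M$ and $N$ be nef $\QQ$-divisors on a projective variety of dimension $k$. If $M^k>k\,M^{k-1}\cdot N$, then $M-N$ is big.
\end{theorem}

The next lemma will reduce analytic questions about suspensions to algebraic ones.

\begin{lemma}\label{lemma:rational}
Let $L$ be a line bundle on a smooth projective variety $B$. Suppose that a general point of $B$ lies on an irreducible curve where $L$ has negative degree, and also on one where $L$ has positive degree. Then every meromorphic function $h$ on $L^\times$ is rational.
\end{lemma}

\begin{proof}
Let $b$ be a general point, so that the fiber $L_b^\times$ is not contained in the polar set of $h$. Let $\Gamma$ be the normalization of a curve of negative degree through $b$. The zero section of $L|_\Gamma$ can be contracted to a normal surface singularity, and by Levi's extension theorem the pull-back of $h$ extends meromorphically across this point. Hence $h|_{L_b^\times}$ is meromorphic at zero. A curve of positive degree shows in the same way that it is meromorphic at infinity. Thus $h|_{L_b^\times}$ is rational.

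Trivialize $L$ over a ball $V\subset B$, with fiber coordinate $w$. By Baire's theorem there is an integer $d$ such that $h(b,w)$ has degree at most $d$ in $w$ for a non-meager set of points $b\in V$. Let $g_1,\dots,g_{2d+2}$ be the functions $w^j$ and $hw^j$, where $0\le j\le d$. Then $\det\big(g_j(b,w_i)\big)$ vanishes identically on $V\times(\CC^*)^{2d+2}$.

Take the smallest $r$ for which the upper left minor of size $r$ vanishes identically. Expand this minor along its last row, and fix general values of $w_1,\dots,w_{r-1}$. This gives a non-trivial linear relation between the $g_j$ whose coefficients are meromorphic on $V$. The relation must involve $h$, so $h$ is meromorphic on $V\times\PP^1$. Therefore, $h$ extends meromorphically to the projective completion of $L$, and is rational by Chow's theorem.
\end{proof}

\section{Hyperbolic selfmaps}\label{section:divisors}

In this section we derive from hyperbolicity the positivity property needed for the construction. We keep the notation $H_k$ and $d_j(k)$.

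\begin{lemma}\label{lemma:mixed}
For $0\le j\le n-1$ and every $m$ one has
\[
H_m^{\,j}\cdot H_0\cdot H_{-m}^{\,n-1-j}\le n^j\,d_j(m)\,d_{j+1}(m).
\]
\end{lemma}

\begin{proof}
We work on a model where $H_0$ and $H_{\pm m}$ are defined. Let $1\le i\le j$, and let $V$ be the intersection of $i-1$ general members of $|H_m|$. It is irreducible by Bertini's theorem. By Theorem~\ref{theorem:Siu}, the restriction to $V$ of the divisor
\[
n\,\frac{d_i(m)}{d_{i-1}(m)}\,H_0-H_m
\]
is pseudoeffective. Hence for every product $N$ of $n-i$ nef divisors we have
\[
H_m^{\,i}\cdot N\le n\,\frac{d_i(m)}{d_{i-1}(m)}\,H_m^{\,i-1}\cdot H_0\cdot N.
\]
Apply this for $i=j,j-1,\dots,1$. It remains to note that $d_0(m)\ge1$ and $H_0^{\,j+1}\cdot H_{-m}^{\,n-1-j}=d_{j+1}(m)$.
\end{proof}

\begin{proposition}\label{proposition:big}
If $f$ is cohomologically hyperbolic, then on some model $B$ there is a divisor $L$ such that $L-f^*L$ is big. If $f$ is an automorphism of a model, then $L$ can be chosen on this model.
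\end{proposition}

\begin{proof}
For $m\ge1$ put
\begin{equation}\label{eq:L}
L=\sum_{k=0}^{m-1}(H_{k-m}-H_k),\quad\text{so that}\quad L-f^*L=H_m+H_{-m}-2H_0.
\end{equation}
Set $M=H_m+H_{-m}$, and let $\lambda_s$ be the largest dynamical degree. Then
\[
M^n\ge H_m^{\,s}\cdot H_{-m}^{\,n-s}=d_s(2m),
\]
and the right-hand side has exponential growth rate $\lambda_s^2$. By Lemma~\ref{lemma:mixed}, the exponential growth rate of $M^{n-1}\cdot H_0$ is at most $\max_j\lambda_j\lambda_{j+1}$, which is less than $\lambda_s^2$. Hence $M^n>2nM^{n-1}\cdot H_0$ for large $m$. Thus $M-2H_0$ is big by Theorem~\ref{theorem:Siu}. For the last assertion, choose $H$ on the model where $f$ is an automorphism.
\end{proof}

\begin{corollary}\label{corollary:rational}
Let $L$ be a divisor on a model $B$ such that $L-f^*L$ is big. Then $c_1(L)\ne0$ in $H^2(B,\QQ)$, and every meromorphic function on $L^\times$ is rational.
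\end{corollary}

\begin{proof}
The integers $a_k=L\cdot H_k^{n-1}$, $k\in\ZZ$, satisfy
\[
a_k-a_{k-1}=(L-f^*L)\cdot H_k^{n-1}>0.
\]
So they take both positive and negative values. Intersections of $n-1$ general members of $|H_k|$ give a covering family of irreducible curves on $B$ on which $L$ has degree $a_k$. Now apply Lemma~\ref{lemma:rational}.
\end{proof}

\section{Cobordisms and suspensions}\label{section:cobordisms}

In this section we construct suspensions. Hyperbolicity is not assumed here.

For a line bundle $L$ on a smooth projective variety $B$, let $P(L)$ be the $\PP^1$-bundle obtained from $L^\times$ by adding the zero section and the section at infinity. Denote by $L^0$ and $L^\infty$ the open subsets where only the former, respectively only the latter, is added. The group $\CC^*$ acts on all these spaces by multiplication in the fibers.

\begin{definition}
A \emph{cobordism} from $(B,L)$ to $(B',L')$ is a smooth projective variety $Z$ with an algebraic $\CC^*$-action and equivariant open embeddings $L^\infty\hookrightarrow Z$ and $(L')^0\hookrightarrow Z$ such that the two added sections are disjoint. We call the images of these embeddings the \emph{charts} of $Z$. The resulting equivariant birational map $L^\times\dashrightarrow (L')^\times$ is called the \emph{transition map}.
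\end{definition}

\begin{lemma}\label{lemma:cobordism}
Let $p\colon B'\to B$ be a morphism of smooth projective varieties which is the blow up of a non-zero ideal sheaf $I$. Write $I\cdot\OOO_{B'}=\OOO_{B'}(-E)$, and let $s$ be the canonical section of $\OOO_{B'}(E)$. Then for every line bundle $L$ on $B$ there are cobordisms
\[
\text{from $(B,L)$ to $(B',p^*L-E)$}\quad\text{and}\quad\text{from $(B',p^*L+E)$ to $(B,L)$.}
\]
Their transition maps cover $p^{-1}$ and $p$, respectively, and both are given by $w\mapsto w/s$.
\end{lemma}

\begin{proof}
Blow up in $P(L)$ the subscheme of the zero section defined by $I$. Locally this is the blow up of the ideal $(I,w)$, and it does not affect $L^\infty$. Consider the open subset where the pull-back of $(I,w)$ is generated by $I$. It is covered by the spectra of the rings $\OOO_B[I/x][w/x]$, where $x$ runs over local generators of $I$. Hence it is isomorphic to $(p^*L-E)^0$. A functorial resolution of singularities (see \cite[Theorem~3.36]{Kollar}) is equivariant and does not change these two smooth open subsets. This gives the first cobordism.

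To obtain the second one, apply the same construction to $-L$, invert the action of $\CC^*$, and replace the fiber coordinates by their inverses.
\end{proof}

\begin{proposition}\label{proposition:gluing}
Let $B$ and $B'$ be smooth projective varieties. Let $p,q\colon B'\to B$ be blow ups of ideal sheaves, with the corresponding divisors $E_1$ and $E_2$ as in Lemma~\ref{lemma:cobordism}, and put $f=q\circ p^{-1}$. Suppose that
\begin{equation}\label{eq:closing}
p^*L-q^*L\sim E_1+D+E_2
\end{equation}
for a line bundle $L$ on $B$ and an effective divisor $D$ on $B'$. Then $f$ has a suspension $X=\tilde X/\langle F\rangle$ with $U=L^\times$ and
\begin{equation}\label{eq:F}
F(b,w)=\big(f(b),\,w/\theta(b)\big).
\end{equation}
Here $\theta$ is any sufficiently small non-zero multiple of a section with divisor $E_1+D+E_2$. Every rational function on $L^\times$ extends meromorphically to $\tilde X$. If $D$ has a component of multiplicity one, then $\CC^*$ has fixed points on $X$.
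\end{proposition}

\begin{proof}
Consider the pairs $(B_i,L_i)$, $0\le i\le3$, given by
\[
(B,L),\qquad (B',p^*L-E_1),\qquad (B',q^*L+E_2),\qquad (B,L).
\]
By~\eqref{eq:closing} we have $L_2\cong L_1-D$. Apply Lemma~\ref{lemma:cobordism} to $p$, to the invertible ideal $\OOO_{B'}(-D)$, and to $q$. We get cobordisms $Z_i$ from $(B_i,L_i)$ to $(B_{i+1},L_{i+1})$ for $i=0,1,2$. The composition of their transition maps $\Phi_i$ has the form~\eqref{eq:F}.

Choose Hermitian metrics on the $L_i$, the same on $L_0$ and $L_3$. Compose the embedding $L_{i+1}^0\hookrightarrow Z_i$ with the action of a sufficiently small element of $\CC^*$. Then the compact disk bundles
\[
\{|w|\ge1\}\subset L_i^\infty\quad\text{and}\quad\{|w|\le1\}\subset L_{i+1}^0
\]
become disjoint in $Z_i$, and $\theta$ is multiplied by a small constant. Extend all these data periodically to $i\in\ZZ$, with period $3$.

Let $W_i\subset Z_i$ be the complement of the interiors of the two disk bundles. It is a compact connected manifold with boundary $\Sigma_i\sqcup\Sigma_{i+1}$, where $\Sigma_i$ is the unit circle bundle of $L_i$. Let $\tilde X$ be the union of all $W_i$, where $W_{i-1}$ is glued to $W_i$ along $\Sigma_i$. Near $\Sigma_i$ these two pieces are the subsets $\{|w|\ge1\}$ and $\{|w|\le1\}$ of $L_i^\times$. So $\tilde X$ is a complex manifold. The identifications $W_{i+3}\to W_i$ define its automorphism $F$. The group $\langle F\rangle$ acts freely and properly, and the quotient $X$ is compact.

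The vector fields generating the actions on the $Z_i$ glue to an $F$-invariant holomorphic vector field on $\tilde X$. It is complete because $X$ is compact. Since the unit circle preserves each $W_i$, this field generates an action of $\CC^*$ on $\tilde X$ commuting with $F$.

The hypersurface $\Sigma_i$ separates $\tilde X$, and orbits of $\RR_{>0}$ cross it transversally, always in the same direction. So each of them meets $\Sigma_i$ at most once. Therefore $U_i=\CC^*\cdot\Sigma_i$ is an open subset of $\tilde X$ equivariantly isomorphic to $L_i^\times$. An orbit that has left $W_i$ never comes back to it. Hence a point of $W_i$ belongs to $U_i$, respectively to $U_{i+1}$, exactly when it lies in the first, respectively the second, chart of $Z_i$. Thus $U_i\cap U_{i+1}$ is the intersection of these two charts. It is a dense algebraic open subset of both $L_i^\times$ and $L_{i+1}^\times$, and the two identifications differ by $\Phi_i$.

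Put $U=U_0$. For $i\ge0$ we have
\[
U\cap W_i=U_0\cap U_1\cap\dots\cap U_i\cap W_i,
\]
and similarly for $i<0$. So $U\cap W_i$ is cut out on $W_i$ by a dense algebraic open subset of $Z_i$. It follows that $U$ is dense and Zariski open in $\tilde X$, and that rational functions on $U$ extend meromorphically to $\tilde X$. On $U$ the map $F$ is given by $\Phi_2\circ\Phi_1\circ\Phi_0$, which proves~\eqref{eq:F}. Since the hypersurfaces $\Sigma_{3k}$ are pairwise disjoint, $X$ is a suspension of $f$.

Finally, let $x=0$ be a local equation of a component of $D$ of multiplicity one at its general point. Then $Z_1$ has local coordinates $w$ and $x/w$, of weights $1$ and $-1$, completed by coordinates of weight zero. The points $w=x/w=0$ are fixed. They lie outside both charts, and hence in $W_1$.
\end{proof}

For a birational morphism $p$ of smooth projective varieties, denote its exceptional locus by $\Exc(p)$. There is an effective $p$-exceptional divisor $E$ such that $-E$ is $p$-ample. After replacing $E$ by a multiple, $p$ is the blow up of $p_*\OOO(-E)$. So the divisors $E_1$ and $E_2$ above can always be chosen exceptional.

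\begin{theorem}\label{theorem:criterion}
A birational selfmap $f$ has a suspension if and only if there are birational morphisms of models $p,q\colon B'\to B$ with $f=q\circ p^{-1}$, a line bundle $L$ on $B$, and an effective divisor $R\sim p^*L-q^*L$ whose support contains $\Exc(p)\cup\Exc(q)$.
\end{theorem}

\begin{proof}
Given such data, the divisor $NR-E_1-E_2$ is effective for large $N$. So Proposition~\ref{proposition:gluing} applies to $NL$.

Conversely, let $B$ and $L$ be as in Definition~\ref{definition:suspension}. Choose a resolution $B'$ of the graph of $f$ such that $p$ is an isomorphism over the locus where $f$ is a local isomorphism. Over a dense Zariski open subset of $B'$, the map $F$ has the form~\eqref{eq:F} for a nowhere vanishing holomorphic section $\theta$ of $p^*L-q^*L$. By condition~(c), the norm of $\theta$ never equals $1$. Inverting the action and replacing $L$ by $-L$ if necessary, we may assume that it is everywhere less than $1$. Then $\theta$ extends holomorphically to $B'$. Let $R$ be its divisor.

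Suppose that $\theta(x)\ne0$ for some $x\in B'$. By continuity, $F$ maps the fiber of $U$ over $p(x)$ to the fiber over $q(x)$. Since $F$ is an equivariant automorphism, $f$ is a local isomorphism at $p(x)$. Hence $x\notin\Exc(p)\cup\Exc(q)$.
\end{proof}

Sometimes the selfmap itself becomes the restriction of an automorphism. A non-affine polynomial automorphism $f$ of $\CC^n$ is called \emph{regular} if the indeterminacy loci of $f$ and $f^{-1}$ in $\PP^n$ are disjoint. In this case $f^2$ is also regular, and $\deg f^{\pm2}=(\deg f^{\pm1})^2$, see~\cite{Sibony}.

\begin{corollary}
Let $f$ be a regular polynomial automorphism of $\CC^n$. Then $\CC^n$ is a locally closed submanifold of a compact complex manifold $X$ of dimension $n+1$, and $f$ is the restriction of an automorphism of $X$.
\end{corollary}

\begin{proof}
Let $H$ be the hyperplane at infinity, and use only models that are compactifications of $\CC^n$. For some $\varepsilon>0$ and all large $z$ we have
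\[
\max\big(|f^2(z)|,|f^{-2}(z)|\big)\ge\varepsilon|z|^4.
\]
This means that $H_2+H_{-2}\ge4H_0$. Define $L$ by~\eqref{eq:L} with $m=2$. Then $L-f^*L$ is an effective divisor whose support is the whole boundary. Apply Proposition~\ref{proposition:gluing} to a multiple of $L$. In the natural trivialization over $\CC^n$, the section $\theta$ is a polynomial without zeros. So it is a constant $c$, and we may assume that $|c|<1$.

Thus $X$ contains the open subset $(\CC^n\times\CC^*)/\langle F\rangle$, where $F(z,w)=(f(z),w/c)$. This subset is fibered over the elliptic curve $\CC^*/\langle c\rangle$, and $\CC^n\times\{1\}$ embeds as a fiber. The element $c\in\CC^*$ sends $(z,1)$ to $(z,c)$, which is identified with $(f(z),1)$.
\end{proof}

\section{Selfmaps of surfaces}\label{section:surfaces}

In this section we prove Theorem~\ref{theorem:surfaces}.

\begin{lemma}\label{lemma:Jonquieres}
A Jonqui\`eres twist $f$ has no suspension.
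\end{lemma}

\begin{proof}
Suppose the contrary, and take $B$, $B'$, $L$, and $R$ from Theorem~\ref{theorem:criterion}. Choose $H$ on $B$. Let $\hat B\to B$ be a model on which the invariant pencil is a fibration, with fiber class $\Psi$. The numbers $\Psi\cdot H_k$ do not depend on $k$, while the numbers $d_1(k)=d_1(-k)$ are unbounded.

Put $a_k=L\cdot H_k$. Then
\begin{equation}\label{eq:monotone}
a_k-a_{k-1}=R\cdot H_k\ge0\quad\text{for all $k\in\ZZ$.}
\end{equation}
Write $L=rH+M$, where $r\in\QQ$ and $M\cdot\Psi=0$. On $\hat B$ the divisor $M$ is numerically equivalent to a combination of components of fibers. So both $c\Psi+M$ and $c\Psi-M$ are pseudoeffective for large $c$. It follows that $M\cdot H_k$ is bounded, and $a_k=r\,d_1(k)+O(1)$. Since $d_1$ is even and unbounded, \eqref{eq:monotone} forces $r=0$. Hence the integers $a_k$ are bounded, and there is $k_0$ such that $R\cdot H_k=0$ for $k>k_0$.

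Let $\Gamma\in|H|$ be a very general curve, and let $\Gamma_k\subset B$ be its proper transform under $f^{-k}$. For $k>k_0$ the proper transform of $\Gamma_k$ on $B'$ is disjoint from $R$, and thus from $\Exc(p)\cup\Exc(q)$. Therefore, $f$ maps a neighborhood of $\Gamma_k$ isomorphically onto a neighborhood of $\Gamma_{k-1}$. So the numbers $\Gamma_k^2$ and $K_B\cdot\Gamma_k$, as well as the multiplicities of the singular points of $\Gamma_k$, are bounded for $k\ge k_0$.

Consequently, the proper transforms $\hat\Gamma_k\subset\hat B$ have bounded self-intersections and bounded intersections with $K_{\hat B}$ and $\Psi$. Since $\Psi^2=0$ and $K_{\hat B}\cdot\Psi=-2$, the orthogonal complement of these two classes is negative definite by the Hodge index theorem. Hence the curves $\hat\Gamma_k$, $k\ge k_0$, belong to finitely many numerical classes. Thus the numbers $d_1(k)=H\cdot\Gamma_k$ are bounded, a contradiction.
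\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:surfaces}]
One implication is Lemma~\ref{lemma:Jonquieres}. Let $f$ be a selfmap that is not a Jonqui\`eres twist.

If $\lambda_1(f)>1$, then $f$ is cohomologically hyperbolic. By Proposition~\ref{proposition:big} and Kodaira's lemma, a multiple of some divisor $L$ satisfies~\eqref{eq:closing}. So $f$ has a suspension.

If $\lambda_1(f)=1$, then by \cite[Theorem~0.2]{DF} some iterate $f^k$ is an automorphism of a model $B$. In this case $f$ acts biregularly on the closure of the set of points $(b,f(b),\dots,f^{k-1}(b))$ in $B^k$, and hence on its minimal resolution. So $f$ has the obvious suspension.
\end{proof}

\section{Meromorphic functions and vector fields}\label{section:fields}

In this section we choose a suspension of a cohomologically hyperbolic selfmap $f$ in general position and compute its invariants.

Take $B$ and $L$ from Proposition~\ref{proposition:big}, a resolution $p,q\colon B'\to B$ of $f$, and divisors $E_1$ and $E_2$ as in Proposition~\ref{proposition:gluing}. Put $\KK=\CC(B)$. Using $p$, we identify $\KK$ with $\CC(B')$ and regard $f$ as a selfmap of $B'$. Choose a very ample divisor $A$ on $B'$ such that $K_{B'}+A$ is ample and sections of $A$ can have arbitrary first jets at any $n$ distinct points. By Kodaira's lemma, after replacing $L$ by a multiple we have
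\[
p^*L-q^*L\sim E_1+A+D_0+E_2,\qquad D_0\ge0.
\]
Fix a non-zero rational section $\eta$ of $L$. It determines a fiber coordinate $w$, so that the field of rational functions on $L^\times$ is $\KK(w)$. Put
\[
\Delta=E_1+D_0+E_2-p^*\operatorname{div}(\eta)+q^*\operatorname{div}(\eta).
\]

A smooth divisor $C\in|A|$ is irreducible and of general type. A divisor contracted by a birational map to a smooth variety is ruled. Hence $C_k=f^k(C)$ is a prime divisor on $B'$ for every $k\in\ZZ$, and $f$ is a local isomorphism at its general point.

\begin{lemma}\label{lemma:general-C}
A very general divisor $C\in|A|$ has the following properties.
\begin{itemize}
\item[(i)] The divisors $C_k$ are pairwise distinct and are not components of $\Delta$.
\item[(ii)] Every non-zero $f$-invariant rational vector field on $B'$ is regular and transversal to $C$ at a general point of $C$.
\end{itemize}
\end{lemma}

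\begin{proof}
The variety of pairs $(x,C)$ with $x\in C$ is irreducible. For $k\ne0$ the map $f^k$ is not the identity, and so $f^k(x)\notin C$ for a general pair. Hence $C_k\ne C$ for a general $C$. The second condition in~(i) excludes only countably many divisors.

Invariant vector fields that are linearly independent over $\CC$ are linearly independent over $\KK$. Indeed, in a shortest relation with one coefficient equal to $1$ all coefficients are invariant, and thus constant by Lemma~\ref{lemma:no-invariants}. So the invariant fields have a basis $\xi_1,\dots,\xi_r$ with $r\le n$, and its members are linearly independent at a general point.

Consider the tuples $(x_1,\dots,x_r,s)$, where the $x_i$ are distinct points and $s$ is a section of $A$ vanishing at all of them. They form an irreducible variety. By the choice of $A$, the determinant $\det\big(ds_{x_i}(\xi_j)\big)$ does not vanish identically on it. Therefore, a general $C$ contains points $x_1,\dots,x_r$ at which all $\xi_j$ are regular and this determinant is not zero. This gives~(ii).
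\end{proof}

Fix a smooth divisor $C$ as in Lemma~\ref{lemma:general-C}. We define $X=X_f$ to be the suspension given by Proposition~\ref{proposition:gluing} for $D=C+D_0$. By that proposition and Corollary~\ref{corollary:rational}, the field of meromorphic functions on $\tilde X$ equals $\KK(w)$. The map $F^*$ acts on $\KK$ as $f^*$, and
\[
F^*w=w/\theta,\qquad\text{where $\theta\in\KK$ and $\operatorname{div}(\theta)=C+\Delta$.}
\]

For a non-zero rational function or rational vector field $\varphi$ on $B'$, denote by $v_k(\varphi)$ its order along $C_k$, and put
\[
\delta(\varphi)=\sum_{k\in\ZZ}v_k(\varphi).
\]
This sum is finite by Lemma~\ref{lemma:general-C}(i), and $\delta$ takes products to sums. We have $v_k(f^*\varphi)=v_{k+1}(\varphi)$. Also, $v_0(\theta)=1$ and $v_k(\theta)=0$ for $k\neq0$. Thus $\delta(f^*\varphi)=\delta(\varphi)$ and $\delta(\theta)=1$. This proves the following.

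\begin{lemma}\label{lemma:coboundary}
Let $\varphi$ be a rational function or a rational vector field on $B'$. If $f^*\varphi=\theta^m\varphi$ for an integer $m\ne0$, then $\varphi=0$.
\end{lemma}

\begin{proposition}\label{proposition:fields}
Every meromorphic function on $X$ is constant. Every meromorphic vector field on $X$ is a constant multiple of the generator $w\partial_w$ of the $\CC^*$-action.
\end{proposition}

\begin{proof}
A meromorphic function on $X$ gives an $F$-invariant element of $\KK(w)$. The coefficients of its Laurent expansion $\sum\varphi_mw^m$ satisfy $f^*\varphi_m=\theta^m\varphi_m$. By Lemmas~\ref{lemma:coboundary} and~\ref{lemma:no-invariants}, the function is constant.

A meromorphic vector field on $X$ gives a derivation of $\KK(w)$ over $\CC$ that commutes with $F^*$. Expand it as
\[
\sum_m w^m(\xi_m+\varphi_m\,w\partial_w),
\]
where $\xi_m$ are rational vector fields on $B'$ and $\varphi_m\in\KK$. Each summand commutes with $F^*$. Applying this to elements of $\KK$ and to $w$, we obtain
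\begin{equation}\label{eq:invariance}
f^*\xi_m=\theta^m\xi_m,\qquad \varphi_m-\theta^{-m}f^*\varphi_m=\frac{\xi_m(\theta)}{\theta}.
\end{equation}
For $m\ne0$, Lemma~\ref{lemma:coboundary} gives first $\xi_m=0$ and then $\varphi_m=0$.

Suppose that $\xi_0\ne0$. This field is $f$-invariant. By Lemma~\ref{lemma:general-C}(ii) it is regular along $C$, hence along all $C_k$, and is transversal to $C$. So $\xi_0(\theta)/\theta$ has a pole along exactly one of the divisors $C_k$, namely, along $C_0$. By~\eqref{eq:invariance}, the finite set of integers $k$ with $v_k(\varphi_0)<0$ is not empty. Let $a$ and $b$ be its smallest and largest elements. Then $\varphi_0-f^*\varphi_0$ has poles along the two distinct divisors $C_{a-1}$ and $C_b$, which contradicts~\eqref{eq:invariance}. Therefore $\xi_0=0$, and $\varphi_0$ is constant by Lemma~\ref{lemma:no-invariants}.
\end{proof}

\begin{lemma}\label{lemma:b1}
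One has $\rb_1(X)=1$.
\end{lemma}

\begin{proof}
Since $U$ is Zariski open, the restriction $H^1(\tilde X,\QQ)\to H^1(U,\QQ)$ is injective. We know from Corollary~\ref{corollary:rational} that $c_1(L)\ne0$. So the Gysin sequence gives $H^1(U,\QQ)=H^1(B,\QQ)$. Under the resulting embedding $F^*$ corresponds to $f^*$, and thus has no non-zero fixed vectors by Lemma~\ref{lemma:no-invariants}. Now use the exact sequence of the infinite cyclic covering
\[
0\longrightarrow\QQ\longrightarrow H^1(X,\QQ)\longrightarrow H^1(\tilde X,\QQ)^F\longrightarrow0.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{section:proof}

In this section we prove Theorem~\ref{theorem:main} and Corollary~\ref{corollary:CY}, keeping the notation of Section~\ref{section:fields}.

\begin{lemma}\label{lemma:lift}
Let $X=X_f$ and $X'=X_{f'}$ be any two manifolds constructed in Section~\ref{section:fields}. Then every bimeromorphic map $X\dashrightarrow X'$ lifts to a bimeromorphic map $g\colon\tilde X\dashrightarrow\tilde X'$. Every such lift satisfies
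\[
g\circ F=(F')^{\pm1}\circ g,\qquad g^*\KK'=\KK,\qquad g^*w'=\varphi\,w^{\pm1}
\]
for some non-zero $\varphi\in\KK$ and some choice of the two signs.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:b1}, the coverings $\tilde X$ and $\tilde X'$ correspond to the maximal torsion free abelian quotients of the fundamental groups. A bimeromorphic map of compact complex manifolds induces an isomorphism of their fundamental groups. This gives the lift and the first equality.

By Proposition~\ref{proposition:fields}, the isomorphism $g^*\colon\KK'(w')\to\KK(w)$ takes $w'\partial_{w'}$ to $c\,w\partial_w$ for a constant $c$. The eigenvalues of $w\partial_w$ on $\KK(w)$ are exactly the integers, and the eigenspace with eigenvalue $m$ is $\KK w^m$. The same holds for $w'\partial_{w'}$. Hence $c=\pm1$, and the other two equalities follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
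Assertion~(i) follows from Propositions~\ref{proposition:gluing} and~\ref{proposition:fields} and Lemma~\ref{lemma:b1}. Assertion~(iii) follows from Lemma~\ref{lemma:lift}, by restricting $g^*$ to $\KK'$.

To prove~(ii), let $\mathcal N$ be the group of all lifts to $\tilde X$ of elements of $\Bim(X)$, so that $\Bim(X)=\mathcal N/\langle F\rangle$. By Lemma~\ref{lemma:lift}, the group $\mathcal N$ normalizes $\CC^*$. The elements for which both signs in that lemma are positive form a subgroup $\mathcal N_0$ of index at most $4$. Restriction to $\KK$ gives a homomorphism from $\mathcal N_0$ to $\Bir(B')$. Its image $\mathcal H$ contains $f$ as a central element. An element of the kernel multiplies $w$ by an $f$-invariant function, so the kernel is $\CC^*$. Since $f$ has infinite order, $\CC^*$ embeds into $\Bim(X)$. It remains to show that $\mathcal H/\langle f\rangle$ is finite.

Let $h\in\mathcal H$ be the image of $g\in\mathcal N_0$, and write $g^*w=\varphi w$. The equality $g^*F^*w=F^*g^*w$ reads
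\[
h^*\theta=\theta\,\varphi/f^*\varphi.
\]
Hence $\delta(h^*\theta)=1$. So for some $k$ the function $\theta$ has non-zero order along $hf^k(C)$, which is a prime divisor on $B'$ because $C$ is of general type. Thus every coset of $\langle f\rangle$ in $\mathcal H$ contains an element that maps $C$ to one of the finitely many components of $\operatorname{div}(\theta)$.

It is therefore enough to check that the stabilizer of $C$ in $\mathcal H$ is finite. This stabilizer maps to $\Bir(C)$, and the latter group is finite by \cite[Corollary~14.3]{Ueno}. An element of the kernel commutes with $f$, and so acts identically on every $C_k$. The union of these infinitely many divisors is Zariski dense. Hence the kernel is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:CY}]
For $n\ge2$, choose a matrix in $\mathrm{SL}_n(\ZZ)$ without eigenvalues of absolute value $1$. One can take a block diagonal matrix built from the companion matrices of $t^2-3t+1$ and $t^3-t-1$. It defines an automorphism $f$ of the $n$-th power $B$ of an elliptic curve, and $f$ preserves a nowhere vanishing holomorphic $n$-form $\sigma$. If the eigenvalues $\mu_i$ are ordered by decreasing absolute value, then $\lambda_j(f)=|\mu_1\cdots\mu_j|^2$. So $f$ is cohomologically hyperbolic. Moreover, $f$ has no periodic prime divisors. Indeed, the class of such a divisor would be a non-zero semipositive Hermitian form invariant under a power of the matrix, and this would force an eigenvalue of absolute value $1$.

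By Proposition~\ref{proposition:big} we can choose $L$ on $B$, and a big divisor on $B$ is ample. So in Section~\ref{section:fields} we can take $B'=B$, $p=\mathrm{id}$, $q=f$, and $E_1=E_2=D_0=0$. By Theorem~\ref{theorem:main}(i), the resulting manifold $X$ of dimension $n+1$ has a faithful $\CC^*$-action with a fixed point. Its Albanese variety is trivial because $\rb_1(X)=1$.

The cobordisms $Z_0$ and $Z_2$ are $\PP^1$-bundles, while $Z_1$ is the blow up of $P(L)$ along the copy of $C$ in the zero section. On $P(L)$ the form $\sigma\wedge dw/w$ has simple poles along the two sections and no zeros. The center of the blow up is smooth of codimension $2$ and lies in a polar divisor. So the pull-back of the form has neither a zero nor a pole along the exceptional divisor. The transition maps preserve these forms, because $f^*\sigma=\sigma$. Hence they glue to a nowhere vanishing holomorphic $(n+1)$-form on $X$.

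Suppose that $X$ contains a prime divisor $S$. Since $\ad(X)=0$, there are only finitely many prime divisors on $X$, see~\cite{Krasnov}. So $S$ is $\CC^*$-invariant. In each $Z_i$ the complement of the two charts has codimension at least $2$. Therefore, the preimage of $S$ in $\tilde X$ meets a translate of $U$, and hence meets $U$ itself. The intersection with $U$ is the preimage of a non-empty divisor $T\subset B$.

Let $T_1$ be a component of $T$. The map $F$ identifies the parts of $U$ over $B\setminus C$ and over $B\setminus f(C)$. Hence $f(T_1)$ is a component of $T$ unless $T_1=C$, and $f^{-1}(T_1)$ is a component of $T$ unless $T_1=f(C)$. Since $T$ has finitely many components and none of them is periodic, there are $a,b\ge0$ such that $f^a(T_1)=C$ and $f^{-b}(T_1)=f(C)$. Then $f^{a+b+1}(C)=C$, which is impossible.
\end{proof}

\end{document}
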